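\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Ad}{\mathcal{A}_2(3)}
\newcommand{\Adm}{\mathcal{A}_2(3)^-}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pro}{\pr^4_{\omega}}
\newcommand{\pru}{\pr^3_{\omega+}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
\LARGE{On Cubics Through The 3-Torsion Points\\ Of An Abelian Surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Bolognesi's theorem that the theta-null map is a birational isomorphism
between $\pr^3$ and the moduli space $\Adm$ of principally polarized abelian surfaces with a symmetric level 3
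theta structure and an odd theta characteristic. The theta-null point of a Jacobian determines its 81 points of
3-torsion in $\pr^8$. Only one divisor of $|9\Theta|$ passes through them, and it is an \'etale cover of the genus
2 curve. The proof uses neither the Burkhardt quartic nor trivectors, and involves no calculation in coordinates.
We also give a short proof of the description of the Weddle surface by invariant extension classes.
\end{abstract}

\parindent=0pt
\parskip=5pt

\section*{Introduction}

Since the work of Burkhardt and Coble, principally polarized abelian surfaces (ppas) with a level 3 structure have
been studied through two projective representations of $Sp(4,\ZZ/3\ZZ)$, a $\pr^4$ and a $\pr^3$. The first one
contains the Burkhardt quartic $\B$, which is a birational model of the moduli space $\Ad$ of these surfaces
\cite{vdg}. The modular meaning of the second one is the main result of Bolognesi's paper \cite{bo}.

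\begin{thm}\label{thm:main}
Let $\Adm$ be the moduli space of ppas with a symmetric level 3 theta structure and an odd theta characteristic.
The theta-null map
$$Th^-:\Adm\lra\pr^3$$
is birational. More precisely, it is an open immersion on the locus of Jacobians.
\end{thm}

The proof in \cite{bo} goes through $\B$. The nine quadrics containing a surface $A\subset\pr^8$ are restricted to
$\pr^3$, the pfaffians of the resulting matrix give Coble's degree 6 map $\pr^3\dashrightarrow\B$, and its fibers
are matched with those of $\Adm\to\Ad$. This relies on the modular interpretation of $\B$, taken from Van der Geer
\cite{vdg} and Hunt \cite{hu}; see also \cite{dl}. A second approach is due to Gruson and Sam (\cite{gs}, Section
3), who trace the statement back to Burkhardt. They construct the inverse map from degeneracy loci of trivectors
in $\bigwedge^3\CC^9$, and they identify the locus of Jacobians with the complement of 40 planes. The
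correspondence between trivectors and genus 2 curves was extended to arbitrary fields by Rains and Sam \cite{rs}.
Fisher and Radi\v{c}evi\'c \cite{fr} have recently rebuilt it without Lie theory or free resolutions, by means of
normal forms and explicit calculations.

In this note we prove directly that $Th^-$ is injective on Jacobians, with no auxiliary variety or invariant
theory. Two surfaces $A,A'\subset\pr^8$ with the same theta-null point have the same 3-torsion points, because
these form the orbit of that point under the Heisenberg group. We then use two facts:
\begin{enumerate}
\item the only divisor of $|9\Theta|$ containing $A[3]$ is $X=[3]^{-1}(\Theta)$ (Lemma \ref{lem:uni});
\item $A$ is an intersection of cubics (Lemma \ref{lem:cub}).
\end{enumerate}
Together they show that $A$ and $A'$ have the same curve $X$. The quotient of $X$ by the Heisenberg group is the
genus 2 curve, and the theorem follows. The second fact is a special case of a theorem of Sekiguchi \cite{se}. We
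include a short proof of it, so that only the basic theory of abelian surfaces is assumed.

The idea of recovering an abelian variety from its theta-null point through its equations is Mumford's
\cite{mum}. In level 3 the closest earlier work is that on cubic theta relations, by Morikawa \cite{mo},
Birkenhake and Lange \cite{blc} and Gunji \cite{gu}. In particular the classical decomposition of
$H^0(A,9\Theta)$ under $A[3]$, which we use in Lemma \ref{lem:uni}, is also the basis of \cite{blc}. Our
observation is that for an odd characteristic it singles out the curve itself, so that the coefficients of the
equations never have to be determined.

The last section is independent of this proof and concerns the other theorem announced in the introduction of
\cite{bo}. Let $C$ be a smooth genus 2 curve with canonical bundle $\omega$, and let $W$ be its Weddle surface,
the closure of the image of $Pic^1(C)$ in $\pr H^0(Pic^1(C),3\Theta)_+^*$. Restriction to $\Theta\cong C$
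identifies this space with the hyperplane $\pru\subset\pr Ext^1(\omega,\omega^{-1})$ of classes invariant under
the hyperelliptic involution.

\begin{thm}\label{thm:ext}
The classes $e\in\pru$ whose bundle $E_e$ is not stable form the Weddle surface $W$. They are all strictly
semistable, except for the six points given by the Weierstrass points of $C$.
\end{thm}

In \cite{bo} the two surfaces are shown to be quartics with 25 common lines. Here we exhibit a secant of $C$
through the general point of $W$. We work over $\CC$ throughout.

\section{Odd theta divisors and theta structures}

\subsection{Theta divisors}\label{sec:facts}

Let $A$ be an abelian surface and $L=\OO_A(\Theta)$ a symmetric line bundle defining a principal polarization. We
assume that $L$ is \textit{odd}, i.e.\ that $\Theta$ has odd multiplicity at the origin. Choosing such an $L$ is
the same as choosing an odd theta characteristic. We write $[3]$ for multiplication by 3 and
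$\Theta_a=t_a^*\Theta$ for $a\in A$. The following standard facts can be found in \cite{bl}, Chapters 2, 4, 6 and
11.

\begin{enumerate}
\item[(a)] The map $a\mapsto\OO_A(\Theta_a-\Theta)$ is a group isomorphism $A\to Pic^0(A)$, and the $\Theta_a$
are the only effective divisors with the class of $\Theta$ in the free abelian group $H^2(A,\ZZ)$. We have
$[3]^*L\cong L^9$. Moreover $[3]^*$ is multiplication by 9 on $H^2(A,\ZZ)$ and by 3 on $Pic^0(A)$.

\item[(b)] $L^3$ is very ample and $H^0(A,L^3)$ is an irreducible representation of the theta group
$\mathcal{G}(L^3)$. Its even and odd parts have dimensions 4 and 5. All sections of $L^2$ are even.

\item[(c)] Unless $(A,L)$ is a product of elliptic curves, $\Theta$ is a smooth genus 2 curve and $A$ is its
Jacobian. Then $-Id$ induces the hyperelliptic involution, so the origin is a Weierstrass point $w$ of $\Theta$,
and the inclusion $\Theta\subset A$ is $x\mapsto\OO(x-w)$.
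\end{enumerate}

\subsection{The theta-null map}

Let $G=(\ZZ/3\ZZ)^4$ and let $\mathcal{H}=\CC^*\times G$ be the Heisenberg group, a central extension of $G$. A
\textit{theta structure} is an isomorphism $\vartheta:\mathcal{H}\to\mathcal{G}(L^3)$ equal to the identity on
$\CC^*$. It induces a level 3 structure $\bar\vartheta:G\to A[3]$. It is \textit{symmetric} if it carries the
involution $(t,g)\mapsto(t,-g)$ to the involution of $\mathcal{G}(L^3)$ induced by $-Id$.

A symmetric $\vartheta$ is determined by $\bar\vartheta$. Indeed two theta structures over $\bar\vartheta$ differ
by a character $\chi$ of $G$. If both are symmetric then $\chi(-g)=\chi(g)$, so $\chi=1$ because $G$ has odd order.

The space $\Adm$ parametrizes the triples $(A,L,\vartheta)$ with $L$ odd and $\vartheta$ symmetric. It is a finite
\'etale cover of $\Ad$, hence smooth of pure dimension 3, and the Jacobians form a dense open subset $U$.

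The Schr\"odinger representation of $\mathcal{H}$ gives a fixed action of $G$ on a fixed $\pr^8$. A theta
structure identifies $\pr H^0(A,L^3)^*$ with this $\pr^8$, in such a way that $g\in G$ acts on $A\subset\pr^8$ as
the translation by $\bar\vartheta(g)$. If $\vartheta$ is symmetric, $-Id$ is induced by the standard involution of
$\pr^8$, whose fixed spaces are a $\pr^3$ and a $\pr^4$. The five odd sections of $L^3$ are the equations of the
$\pr^3$, and they vanish at the origin. So the origin of $A$ is a point $p\in\pr^3$, whose coordinates are the
values at $0$ of the even theta functions. The \textit{theta-null map} is the morphism
$Th^-:(A,L,\vartheta)\mapsto p$. By construction
\begin{equation}\label{eq:orb}
g\cdot p=\bar\vartheta(g)\quad\text{for all }g\in G,\qquad\text{so that}\qquad G\cdot p=A[3].
\end{equation}

\section{The moduli space $\Adm$ and cubic hypersurfaces}

\subsection{Cubics through $A[3]$ and through $A$}

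\begin{lem}\label{lem:uni}
If $A$ is a Jacobian, then $X=[3]^*\Theta$ is the only divisor of $|L^9|$ that contains $A[3]$.
\end{lem}

\textit{Proof:} The finite abelian group $A[3]$ acts on $L^9\cong[3]^*L$ and preserves the space of sections
vanishing on $A[3]$. This space is therefore spanned by eigenvectors, and it suffices to show that each of them
has divisor $X$.

The divisor of such an eigenvector is $A[3]$-invariant, so it equals $[3]^*D$ for an effective divisor $D$ through
$0$. Since $[3]^*(D-\Theta)\sim0$, fact (a) gives $D=\Theta_a$ with $3a=0$. The condition $0\in D$ means that
$a\in\Theta$. By (c) we then have $a=\OO(x-w)$ with $3x\sim3w$. But $h^0(3w)=2=h^0(2w)$, so $w$ is a base point of
$|3w|$. Hence $x=w$ and $D=\Theta$. $\square$

\begin{lem}\label{lem:cub}
As a set, $A\subset\pr^8$ is the intersection of the cubics that contain it.
\end{lem}

\textit{Proof:} Write $A=\CC^2/\Lambda$ and let $\theta$ be a theta function with divisor $\Theta$. Thus
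$\theta(z+\mu)=\gamma(\mu)e^{h(z,\mu)}\theta(z)$ for $\mu\in\Lambda$, with $h$ linear in $z$ and additive in
$\mu$. As in the usual proof of Lefschetz's theorem, consider the sections of $L^3$
$$\ell_a(z)=\theta(z+a_1)\,\theta(z+a_2)\,\theta(z+a_3),\qquad a_i\in\CC^2,\quad a_1+a_2+a_3=0.$$
Translations by $A[3]$ permute their divisors, so by (b) they span $H^0(A,L^3)$.

Let $T=\{a\in A^3\mid a_1+a_2+a_3=0\}$, with projections $\pi_1,\pi_2,\pi_3$ to $A$. Any two of them identify $T$
with $A^2$. Adding to $a$ a triple $(\mu_i)\in\Lambda^3$ of sum zero multiplies $\ell_a$ by the scalar
$\prod\gamma(\mu_i)e^{h(a_i,\mu_i)}$. Hence, for a nonzero linear form $q$ on $H^0(A,L^3)$,
$$F(a)=q(\ell_a)$$
is a nonzero section of $M=\pi_1^*L\otimes\pi_2^*L\otimes\pi_3^*L$, symmetric in $a_1,a_2,a_3$.

Suppose that the point $[q]\in\pr^8$ lies on all cubics containing $A$. Take a $3\times3$ matrix $(m_{ij})$ with
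entries in $\CC^2$, whose rows $r_i$ and columns $c_j$ all have sum zero. The cubic
$\ell_{r_1}\ell_{r_2}\ell_{r_3}-\ell_{c_1}\ell_{c_2}\ell_{c_3}$ vanishes on $A$, where both terms equal
$\prod\theta(z+m_{ij})$. Therefore
\begin{equation}\label{eq:rc}
F(r_1)F(r_2)F(r_3)=F(c_1)F(c_2)F(c_3).
\end{equation}

Modulo $\Lambda$, such a matrix is given by an arbitrary pair $(r_1,r_2)\in T\times T$. Let $Y$ be a component of
$\mathrm{div}(F)$. The left side of (\ref{eq:rc}) vanishes on the irreducible variety $Y\times T$, hence so does
one factor $F(c_j)$. On $Y\times T$ the column $c_j$ runs through all points of $T$ with first entry in
$\pi_j(Y)$. As $F\neq0$, we get $\pi_j(Y)\neq A$, so the divisor $Y$ is the preimage of a curve under $\pi_j$. By
the symmetry of $F$ it follows that
$$\mathrm{div}(F)=\pi_1^*\Delta+\pi_2^*\Delta+\pi_3^*\Delta$$
for a single effective divisor $\Delta$ on $A$. Pulling back $c_1(M)$ by $t\mapsto(t,-t,0)$ gives
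$2[\Delta]=2[\Theta]$ in $H^2(A,\ZZ)$. By (a), $\Delta=\Theta_z$ for some $z$.

Now $F$ and $a\mapsto\ell_a(z)$ are sections of $M$ with the same divisor, so they are proportional. Since the
$\ell_a$ span, $q$ is a multiple of the evaluation at $z$, i.e.\ $[q]\in A$. $\square$

\subsection{Injectivity of the theta-null map}

\textit{Proof of Theorem \ref{thm:main}:} Let $(A,L,\vartheta)$ and $(A',L',\vartheta')$ be points of $U$ with the
same image $p$. We view $A$ and $A'$ in $\pr^8$, and let $X\subset A$ and $X'\subset A'$ be the curves of Lemma
\ref{lem:uni}. By (\ref{eq:orb}) we have $A[3]=G\cdot p=A'[3]$.

We claim that $X=X'$. If $A=A'$ as subvarieties, this is Lemma \ref{lem:uni}, because $L^9=\OO_A(3)=L'^9$. Suppose
that $A\neq A'$. A cubic containing $A'$ contains $A[3]$, so by Lemma \ref{lem:uni} it either contains $A$ or meets
it exactly in $X$. By Lemma \ref{lem:cub} these cubics cut out $A'$. Hence $A\cap A'=X$, and symmetrically
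$A\cap A'=X'$. This proves the claim.

The maps $[3]_A:X\to\Theta$ and $[3]_{A'}:X\to\Theta'$ are both the quotient of $X$ by $G$, and both send $p$ to
the origin. So there is an isomorphism $f:(\Theta,0)\to(\Theta',0)$ with $f\circ[3]_A=[3]_{A'}$ on $X$. By (c) it
extends to an isomorphism of Jacobians $f:A\to A'$, and $f^*L'\cong L$. The morphism
$$X\lra A',\qquad x\mapsto f(x)-x\quad\text{(difference in $A'$)},$$
takes values in $A'[3]$ and vanishes at $p$. The ample divisor $X$ is connected, so this morphism is zero. In
particular $f(g\cdot p)=g\cdot p$ for all $g\in G$, that is $f\circ\bar\vartheta=\bar\vartheta'$. As symmetric
theta structures are determined by their level structures, $f$ is an isomorphism of triples.

Thus $Th^-$ is injective on $U$. Each connected component of $U$ has dimension 3, so it dominates $\pr^3$, with
degree 1 since the characteristic is zero. There is only one component, because the images of two would meet.
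Hence $Th^-$ is birational, and it is an open immersion on $U$ by Zariski's Main Theorem. $\square$

\begin{cor}
The moduli space $\Adm$ is an irreducible rational threefold.
\end{cor}

\begin{rema}
By Koizumi's theorem \cite{ko}, which was not used above, the map $Sym^3H^0(A,L^3)\to H^0(A,L^9)$ is surjective.
So for $p\in Th^-(U)$ the cubics through $G\cdot p$ cut out exactly the curve $X$. This describes the inverse of
$Th^-$: the genus 2 curve is $X/G$, the marked Weierstrass point is the image of $p$, and the level structure is
the monodromy of $X\to X/G$.
\end{rema}

\section{Invariant extensions and the Weddle surface}

Let $C$ be a smooth genus 2 curve, $J=Pic^1(C)$, and $\Theta\subset J$ the image of $C$, which we identify with
$C$. The involution $\tau:\xi\mapsto\omega\otimes\xi^{-1}$ restricts to the hyperelliptic involution of $C$. Taking
an odd theta characteristic as origin turns $\tau$ into $-Id$ and puts us in the setting of Section
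\ref{sec:facts}. So $H^0(J,3\Theta)=H_+\oplus H_-$, with summands of dimensions 4 and 5, and
$\theta\cdot H^0(J,2\Theta)\subset H_-$. We embed $J$ in $\pr^8$ by $|3\Theta|$ and write $\langle Z\rangle$ for the
linear span of a subscheme $Z$.

\subsection{Extension classes as points of $\pr^8$}

The restriction $H^0(J,3\Theta)\to H^0(C,\omega^3)$ has the 4-dimensional kernel $\theta\cdot H^0(J,2\Theta)$, so
it is surjective. By Serre duality
$$\pro:=\langle C\rangle=\pr H^0(C,\omega^3)^*=\pr Ext^1(\omega,\omega^{-1}),$$
and a point $e\in\pro$ gives a nonsplit extension
$$0\lra\omega^{-1}\lra E_e\lra\omega\lra0.$$
The zero locus $\pr H_+^*$ of $H_-$ is a hyperplane of $\pro$ fixed pointwise by the involution. It is the space
$\pru$ of invariant classes.

The map $\psi:J\dashrightarrow\pru$ given by $H_+$ is the projection from the other fixed space of $\tau$. On
vectors it is $v\mapsto v+\tau v$, so
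\begin{equation}\label{eq:line}
\psi(\xi)\in\langle\xi,\tau\xi\rangle.
\end{equation}
The Weddle surface $W$ is the closure of its image. It does have dimension 2: the base scheme of $\psi$ lies in the
fixed scheme of $\tau$, which consists of 16 reduced points, while $(3\Theta)^2=18$.

Let $Sec(C)$ be the union of the lines $\langle D\rangle$, $D\in Sym^2C$. We recall a well-known criterion
(\cite{ln}, \cite{be}) with its proof.

\begin{lem}\label{lem:stab}
The bundle $E_e$ fails to be stable exactly for $e\in Sec(C)$, and fails to be semistable exactly for $e\in C$.
\end{lem}

\textit{Proof:} A nonzero map to $E_e$ from a line bundle of degree $d\geq0$ cannot factor through $\omega^{-1}$.
So it lifts an inclusion $\omega(-D)\to\omega$, with $D$ effective of degree $2-d$. This inclusion lifts if and only
if $e$ maps to zero in $Ext^1(\omega(-D),\omega^{-1})=H^0(C,\omega^3(-D))^*$, i.e.\ if and only if
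$e\in\langle D\rangle$. $\square$

\subsection{Secants through the points of $W$}

\begin{lem}\label{lem:span}
Let $\Theta'\neq\Theta$ be a translate of $\Theta$ and let $D$ be the degree 2 divisor it cuts on $C$. Then
$\langle\Theta'\rangle\cap\pro=\langle D\rangle$.
\end{lem}

\textit{Proof:} The terms of the exact sequence
$$0\lra H^0(J,2\Theta-\Theta')\lra H^0(J,3\Theta-\Theta')\lra H^0(C,\omega^3(-D))$$
have dimensions 1, 4 and 3, so the last map is surjective. In other words the linear forms vanishing on $\Theta'$
restrict on $\pro$ to all the linear forms vanishing on $D$. $\square$

\textit{Proof of Theorem \ref{thm:ext}:} Let $\xi\in J\setminus\Theta$ be a point where $\psi$ is defined. Every
degree 0 line bundle on $C$ has the form $\OO(x-y)$, so some translate $\Theta'$ of $\Theta$ contains both $\xi$
and $\tau\xi$. By (\ref{eq:line}) the point $\psi(\xi)$ lies in $\langle\Theta'\rangle\cap\pro$, which is a secant
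line by Lemma \ref{lem:span}. Hence
$$W\subset Sec(C)\cap\pru.$$

The pairs $(D,e)$ with $e\in\langle D\rangle$ form a $\pr^1$-bundle over $Sym^2C$, in which the condition
$e\in\pru$ defines a divisor. Since $C\cap\pru$ is finite, this divisor contains finitely many fibers and meets
every other fiber in one point. So each of its components dominates $Sym^2C$, and there is only one component. Its
image $Sec(C)\cap\pru$ is then irreducible of dimension at most 2, and therefore equals $W$.

Finally $C\cap\pru$ is the divisor of the anti-invariant section of $\omega^3$, the sum of the six Weierstrass
points. The theorem now follows from Lemma \ref{lem:stab}. $\square$

\end{document}
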